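\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thmA}{Theorem A}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cM}{\mathcal M}
\newcommand{\OS}{\mathcal O_S}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fd}{\mathfrak d}

\title[Integrality of basic hypergeometric series]{Common divisors of $q$-Pochhammer symbols and integrality of basic hypergeometric series with arbitrary parameters}
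\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Adamczewski, Bell, Delaygue, and Jouhet characterized the integral ratios of symbols $(q^r;q^s)_n$ for transcendental $q$. We prove a finite integrality criterion for all basic hypergeometric sequences: the parameters are arbitrary complex numbers and $q$ may be algebraic. For algebraic data, we also determine the asymptotic size of the common denominators. The main new tool is the bound $\log\gcd((a;q)_n,(b;q)_n)=O(n^2/\log n)$ for multiplicatively independent $a$, $b$, and $q$.
\end{abstract}

\maketitle

\section{Introduction}

\emph{Basic hypergeometric sequences} are those for which $u_{n+1}/u_n$ is a rational function of $q^n$. Up to a constant and a factor $c^nq^{\sigma\binom n2}$ with $\sigma\in\Z$, they can be written as
\begin{equation}\label{eq:Q}
Q(n):=\frac{(a_1;q)_n\cdots(a_v;q)_n}{(b_1;q)_n\cdots(b_w;q)_n}\,,\qquad\text{where}\quad (a;q)_n:=\prod_{k=0}^{n-1}(1-aq^k)\,.
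\end{equation}
Given a subring $A$ of $\C$, we call a sequence $(u_n)_{n\geq0}$ \emph{$A$-integral} if there is a non-zero $C\in A$ such that $C^nu_n\in A$ for all $n$. This paper determines when the sequence \eqref{eq:Q} has this property.

The corresponding question was answered by Landau \cite{La} for factorial ratios, and by Christol \cite{Ch} for ordinary hypergeometric sequences with rational parameters. In both cases, the answer is that finitely many step functions must be non-negative. Hong and Wang \cite{HW} treated quadratic parameters by means of the equidistribution of the roots of quadratic congruences. In the basic case, Adamczewski, Bell, Delaygue, and Jouhet \cite{ABDJ} obtained the following counterpart of Christol's theorem.

\begin{thmA}
Let $q$ be transcendental. Let $r_i,s_i,t_j,u_j$ be integers such that $s_i>0$, $u_j\neq0$, and no ratio $r_i/s_i$ or $t_j/u_j$ lies in $\Z_{\leq0}$. Then the sequence
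\begin{equation}\label{eq:Qrt}
\prod_i(q^{r_i};q^{s_i})_n\Big/\prod_j(q^{t_j};q^{u_j})_n
\end{equation}
is $\Z[q]$-integral if and only if certain explicit step functions $\Xi_{\mathbf r,\mathbf t}(b,\cdot)$, indexed by $1\leq b\leq\lcm_{i,j}(s_i,u_j)$, are non-negative.
\end{thmA}

Theorem A has two restrictions. The base $q$ is transcendental, and every parameter in \eqref{eq:Q} is a root of unity times a rational power of $q$. Its proof rests on the resulting factorization into cyclotomic polynomials, which are pairwise coprime. No such factorization is available in general. For instance, to show that $(5;2)_n^{100}/(3;2)_n$ is not $\Z$-integral, one has to limit the primes that divide both some $3\cdot2^k-1$ and some $5\cdot2^l-1$. The theorems of Bugeaud, Corvaja, and Zannier \cite{BCZ,CZ05} bound the logarithm of each such greatest common divisor by $o(\max(k,l))$. Summed over $k,l<n$, this gives $o(n^3)$, which is weaker than the trivial bound $O(n^2)$.

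\subsection{Main results}

We remove both restrictions. Throughout, $q\in\C^\times$ is not a root of unity, and the \emph{parameters} $a_1,\dots,a_v,b_1,\dots,b_w$ lie in $\C^\times\setminus q^{\Z_{\leq0}}$. Nothing is lost by these conventions. The second one says that $Q(n)$ is always defined and non-zero. If $q^m=1$, then $Q(n+m)=Q(m)Q(n)$ and the question is trivial.

Let $K$ be a number field, $S$ a finite set of places containing the archimedean ones, and $\OS$ the ring of $S$-integers. We measure a non-zero ideal $\mathfrak a$ of $\OS$ by
$$
L(\mathfrak a):=\frac{\log\#(\OS/\mathfrak a)}{[K:\Q]}\,,
$$
and we write $L(y):=L(y\OS)$. When $\OS=\Z$, this is just $\log|y|$. Our first result overcomes the difficulty described above.

\begin{thm}\label{thm:gcd}
Let $a$, $b$, and $q$ be multiplicatively independent non-zero elements of $\OS$. Then
$$
L\big(\gcd((a;q)_n,(b;q)_n)\big)=O\left(\frac{n^2}{\log n}\right).
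$$
\end{thm}

Some hypothesis is needed, since $(a;q)_n$ divides $(a^2;q)_{2n}$. An integrality criterion must therefore take into account the multiplicative relations between the parameters.

Let $\bar c$ denote the image of $c\in\C^\times$ in $E:=\C^\times/q^\Z$. We call $c$ \emph{cyclotomic} if $\bar c$ has finite order. Two non-cyclotomic numbers are \emph{commensurable} if their images in $E$ have a common power with positive exponents. For each commensurability class $\mathcal C$ of non-cyclotomic parameters, choose $\eta_{\mathcal C}\in E$ and positive integers $n_c$ such that $\bar c^{\,n_c}=\eta_{\mathcal C}$ for all $c\in\mathcal C$. For a cyclotomic parameter $c$, let $n_c$ be the order of $\bar c$. Let $d\geq1$ be a common multiple of all the $n_c$.

\begin{defn}
A \emph{test set} is a set $\cT=\cT_0\cup\cT_1\subset\C^\times$, where $\cT_0$ is a system of representatives of the points of exact order $d$ in $E$, and $\cT_1$ is a system of representatives of the $d$th roots in $E$ of the points $\eta_{\mathcal C}$. Set $\mult(c):=\#\{i:a_i=c\}-\#\{j:b_j=c\}$. For $\gamma\in\cT$, $l\geq1$, and $r\in\Z$, we define
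$$
\Xi(\gamma,l,r):=\sum_{l'=1}^{l-1}\sum_{r'\in\Z}\mult(\gamma^{l'}q^{r'})+\sum_{r'\geq r}\mult(\gamma^lq^{r'})\,.
$$
\end{defn}

Every point of $E$ has $d^2$ roots of order dividing $d$, in the sense that $g^d=\eta$ has exactly $d^2$ solutions, so $\cT$ is finite. The function $\Xi(\gamma,\cdot,\cdot)$ describes a walk. One runs through the numbers $\gamma^lq^r$ by increasing $l$ and, for each $l$, by decreasing $r$, stepping up at each $a_i$ and down at each $b_j$. For $l\leq d$, this is Christol's order on the numbers $r+l/d$. We fix a test set once and for all.

\begin{thm}\label{thm:main}
Let $A\subset\C$ be a finitely generated ring containing $q$, whose fraction field contains the coefficients of $\prod_i(1-a_iy)$ and $\prod_j(1-b_jy)$. The following are equivalent.
\begin{itemize}
\item[(i)] The sequence $(Q(n))_{n\geq0}$ is $A$-integral.
\item[(ii)] The numbers $Q(n)$, $n\geq0$, lie in a finitely generated ring.
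\item[(iii)] We have $\Xi(\gamma,l,r)\geq0$ for all $\gamma\in\cT$, $l\in\{1,\dots,d\}$, and $r\in\Z$.
\end{itemize}
Moreover, for $\sigma\in\Z$, the sequence $(q^{\sigma\binom n2}Q(n))_{n\geq0}$ is $A$-integral if and only if \textup{(iii)} holds and either $\sigma\geq0$ or $q\in A^\times$.
\end{thm}

Theorem A is the case where $q$ is transcendental, $A=\Z[q]$, and the sequence has the form \eqref{eq:Qrt} (see Section \ref{sec:compare}). An extension to several variables is given in Theorem \ref{thm:multi}.

For algebraic data, we can say by how much integrality fails. For $j\geq1$, let $\lambda_j(\gamma)$ be the least $l\geq1$ such that $\Xi(\gamma,l,r)\leq-j$ for some $r$, with $\lambda_j(\gamma)=\infty$ if there is none. Since $\Xi(\gamma,l,r)\geq-lw$, we have $\lambda_j(\gamma)\geq j/w$. We can thus set
$$
\kappa:=\frac12\sum_{\gamma\in\cT}\rho_\gamma\sum_{j\geq1}\frac1{\lambda_j(\gamma)^2}\,,\qquad\text{where}\quad
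\rho_\gamma:=\begin{cases}\prod_{p\nmid d}(1-p^{-2})&\text{if }\gamma\in\cT_0\,,\\ 1&\text{if }\gamma\in\cT_1\,.\end{cases}
$$
Let $h$ denote the absolute logarithmic Weil height.

\begin{thm}\label{thm:den}
Assume that $q\in\OS$ and that $\prod_i(1-a_iy)$ and $\prod_j(1-b_jy)$ belong to $K[y]$. Let $\fd_n$ be the common denominator of $Q(0),\dots,Q(n)$, that is, the ideal of the $y\in\OS$ such that $yQ(0),\dots,yQ(n)\in\OS$. Then
$$
L(\fd_n)=\kappa\,h(q)\,n^2+O\left(\frac{n^2}{\log n}\right).
$$
\end{thm}

As a special case, we obtain an asymptotic formula for $\log\lcm(P(1),P(q),\dots,P(q^n))$ for polynomials $P$ of any degree (Corollary \ref{cor:lcm}). All these results are unconditional. We do not claim that the bounds $O(n^2/\log n)$ are optimal.

\subsection{Organization of the paper}

In Section \ref{sec:fact}, we split $Q(n)$ into elementary factors and show that (iii) is sufficient. Section \ref{sec:gcd} proves Theorem \ref{thm:gcd}, using a covering of the unit interval built from continued fractions. In Section \ref{sec:den}, we deduce that the elementary factors are almost coprime, which gives Theorem \ref{thm:den} and then, by specialization, Theorem \ref{thm:main}. Section \ref{sec:multi} deals with several variables, and Section \ref{sec:ex} contains examples. Implied constants may depend on $q$, the parameters, the test set, $K$, and $S$.

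\section{A factorization of basic hypergeometric terms}\label{sec:fact}

The comparison of jumps in this section follows the strategy of \cite{Ch} and \cite[Section 5]{ABDJ}. We apply it to a family of factors that replaces the cyclotomic polynomials.

\subsection{Elementary factors}

Fix $z\in\C$ with $z^d=q$, and let $U_d$ be the group of $d$th roots of unity. Set $\Gamma_0:=U_d\,z^\Z\simeq U_d\times\Z$ and $\deg(\zeta z^e):=e$. The $d$-torsion subgroup of $E$ is $\Gamma_0/q^\Z=\Gamma_0/\Gamma_0^d\simeq(\Z/d\Z)^2$, so $\Gamma_0$ contains $\cT_0$ and the cyclotomic parameters. We set
$$
\cP_0:=\{x\in\cT_0\,q^\Z:\deg x\geq1\}\,,\qquad \cP_1:=\cT_1\,q^\Z\,,\qquad\cP:=\cP_0\cup\cP_1\,.
$$
Thus $\cP_0$ consists of the elements of $\Gamma_0$ of positive degree that are not $p$th powers in $\Gamma_0$ for any prime $p\mid d$. We will use the following observation twice.

\begin{lem}\label{lem:kernel}
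Let $\chi$ be a homomorphism from $\Gamma_0$ to a finite cyclic group that is injective on $U_d$. Then $\ker\chi$ is generated by a unique element of $\cP_0$.
\end{lem}

\begin{proof}
The kernel is non-trivial and $\deg$ embeds it in $\Z$, so it has a unique generator $x$ of positive degree. If $x\in\Gamma_0^p$ with $p\mid d$, then the cyclic group $\Gamma_0/x^\Z$ maps onto $\Gamma_0/\Gamma_0^p\simeq(\Z/p\Z)^2$, which is absurd.
\end{proof}

If $x\in\Gamma_0$ and $f$ is a divisor of $\deg x$ coprime to $d$, then $x$ has a unique $f$th root $x^{1/f}$ in $\Gamma_0$. With $\mu$ the M\"obius function, we define the non-zero numbers
\begin{equation}\label{eq:Phi}
\Phi(x):=\prod_{\substack{f\mid\deg x\\ \gcd(f,d)=1}}(1-x^{1/f})^{\mu(f)}\quad(x\in\cP_0)\,,\qquad\qquad\Phi(x):=1-x\quad(x\in\cP_1)\,.
\end{equation}

\begin{lem}\label{lem:fact}
We have $\Phi(x)\in\Z[U_d,z]$ for $x\in\cP_0$. Let $y$ be either an element of $\Gamma_0$ of positive degree, or a number $cq^k$ with $c$ a non-cyclotomic parameter. Then
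\begin{equation}\label{eq:fact}
1-y=\prod_{x\in\cP,\ y\in x^{\Z_{>0}}}\Phi(x)\,.
\end{equation}
In the second case, $y=x^l$ with $x\in\cP$ and $l\geq1$ forces $l=d/n_c$.
\end{lem}

\begin{proof}
Let $c$ belong to a non-cyclotomic class $\mathcal C$. If $cq^k=x^l$, then $x$ is commensurable with $c$, so $\bar x^d=\eta_{\mathcal C}=\bar x^{ln_c}$ and $l=d/n_c$. Conversely, for this $l$, all roots of $X^l-cq^k$ belong to $\cP_1$. Setting $X=1$ gives \eqref{eq:fact}.

For a root of unity $\omega$, define $\chi_\omega:\Gamma_0\to\C^\times$ by $\chi_\omega(\zeta z^e)=\zeta\omega^e$. By Lemma \ref{lem:kernel}, its kernel has a generator $x(\omega)\in\cP_0$. Let $y=\zeta z^e$ with $e\geq1$. The roots of $1-\zeta Z^e$ are simple, and they are the $\omega$ such that $y\in x(\omega)^{\Z_{>0}}$. Hence
$$
1-\zeta Z^e=\prod_{x\in\cP_0,\ y\in x^{\Z_{>0}}}\phi_x(Z)\,,\qquad\text{where}\quad\phi_x(Z):=\prod_{x(\omega)=x}(1-Z/\omega)\,.
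$$
Conjugation over $\Q(U_d)$ does not change $x(\omega)$, so $\phi_x\in\Z[U_d][Z]$. If $y\in\cP_0$, the $x$ occurring in the product are the $y^{1/f}$ with $f\mid e$ and $\gcd(f,d)=1$. M\"obius inversion therefore gives $\phi_x(z)=\Phi(x)$, and the remaining assertions follow.
\end{proof}

We define the \emph{size} of $x\in\cP$ by $s(x):=\deg(x)/d$ if $x\in\cP_0$, and by $s(x):=N$ if $x=\gamma q^N$ with $\gamma\in\cT_1$. There is an integer $B\geq1$ such that, for every parameter $c$ and all $x\in\cP$, $k\in\Z$, and $l\geq1$,
\begin{equation}\label{eq:B}
cq^k=x^l\ \Longrightarrow\ |k-l\,s(x)|\leq B\,.
\end{equation}
Indeed, $ls(x)-k$ equals $\deg(c)/d$ if $x\in\cP_0$, and it only depends on $c$ and $\gamma$ if $x=\gamma q^N\in\cP_1$. We are free to increase $B$. Set
$$
\cP^*:=\{x\in\cP:s(x)>2B\}\qquad\text{and}\qquad\delta_x(c,n):=\#\{0\leq k<n:cq^k\in x^{\Z_{>0}}\}\,.
$$

\begin{prop}\label{prop:fact}
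There is a finite set $\mathcal U$ of non-zero elements of $\Q(U_d,z,\cT)$ such that, for every parameter $c$ and every $n\geq0$,
$$
(c;q)_n=\epsilon_{c,n}\prod_{x\in\cP^*}\Phi(x)^{\delta_x(c,n)}\,,
$$
where $\epsilon_{c,n}$ is a product of $O(n)$ elements of $\mathcal U$. For $x\in\cP^*$, we have $\delta_x(c,n)\leq(n+B)/s(x)$, and also $\delta_x(c,n)\leq1$ if $x\in\cP_1$.
\end{prop}

\begin{proof}
Lemma \ref{lem:fact} applies to all but finitely many of the numbers $1-cq^k$, $k\geq0$. By \eqref{eq:B}, it only produces elements $x$ with $s(x)\geq-B$. We put in $\mathcal U$ the exceptional numbers $1-cq^k$ and the $\Phi(x)$ with $-B\leq s(x)\leq2B$. In the equation $cq^k=x^l$, the integer $l$ determines $k$. Moreover, $k<n$ implies $l\leq(n+B)/s(x)$, and only one $l$ can occur if $x\in\cP_1$.
\end{proof}

\subsection{Exponents of the elementary factors}

The exponent of $\Phi(x)$ in $Q(n)$ is
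$$
\Delta_x(n):=\sum_{i=1}^v\delta_x(a_i,n)-\sum_{j=1}^w\delta_x(b_j,n)\,.
$$

\begin{lem}\label{lem:jumps}
Let $x=\gamma q^N\in\cP^*$ with $\gamma\in\cT$, and let $j\geq1$. There is an $n$ with $\Delta_x(n)\leq-j$ if and only if $\lambda_j(\gamma)$ is finite. In that case, the least such $n$ satisfies $|n-1-\lambda_j(\gamma)s(x)|\leq B$.
\end{lem}

\begin{proof}
Consider the pairs $(l,r)$ with $l\geq1$ such that $c=\gamma^lq^r$ is a parameter. We have $cq^k=x^l$ for $k=lN-r$, so the pair contributes $\mult(c)$ to $\Delta_x(n)$ exactly when $0\leq k<n$. By \eqref{eq:B} and $s(x)>2B$, the integer $k$ is positive, and it increases strictly when the pairs are listed by increasing $l$ and then by decreasing $r$. Hence $\Delta_x$ and $\Xi(\gamma,\cdot,\cdot)$ run through the partial sums of the same series. The first partial sum that is at most $-j$, if there is one, ends at a pair with $l=\lambda_j(\gamma)$, and $\Delta_x$ reaches it at $n=k+1$.
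\end{proof}

\begin{rem}\label{rem:kappa}
If $\gamma\in\cT_1$, no parameter lies in $\gamma^lq^\Z$ for $l>d$. If $\gamma\in\cT_0$, the steps of the walk repeat when $l$ increases by $d$. Thus (iii) holds if and only if $\Xi(\gamma,l,r)\geq0$ for all $\gamma$, $r$, and $l\geq1$, that is, if and only if $\kappa=0$.
\end{rem}

\subsection{Sufficiency of the criterion}\label{sec:suff}

We now prove that (iii) implies (i) in Theorem \ref{thm:main}. By Remark \ref{rem:kappa} and Lemma \ref{lem:jumps}, we have $\Delta_x(n)\geq0$ for all $x\in\cP^*$ and $n\geq0$.

The elements $\theta$ of $\cT\cup\mathcal U\cup\mathcal U^{-1}$ are algebraic over the fraction field $F$ of $A$. Choose a non-zero $C_0\in A$ such that all the $C_0\theta$ are integral over $A$. Together with $U_d$ and $z$, they generate an $A$-algebra $A'$ that is a finite $A$-module. For $x\in\cP^*$, we have $\Phi(x)\in A'$ if $x\in\cP_0$, and $C_0\Phi(x)\in A'$ if $x\in\cP_1$. At most $dvn$ factors of the second kind occur in $Q(n)$.

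By Proposition \ref{prop:fact}, there is thus an integer $M$ such that $C_0^{Mn}Q(n)\in A'\cap F$ for all $n$. As $A$ is Noetherian, $A'\cap F$ is a finite $A$-module, so $C_1(A'\cap F)\subset A$ for some non-zero $C_1\in A$. We can take $C=C_1C_0^M$. \qed

\section{Common divisors of $q$-Pochhammer symbols}\label{sec:gcd}

\subsection{Preliminary estimates}\label{sec:prelim}

We normalize the absolute values of $K$ so that the product formula holds and $h(y)=\sum_\nu\log\max(1,|y|_\nu)$. For non-zero $y\in\OS$, we then have
\begin{equation}\label{eq:L}
L(y)=\sum_{\nu\in S}\log|y|_\nu=h(y)+\sum_{\nu\in S}\log\min(1,|y|_\nu)\leq h(y)\,.
\end{equation}
We use the following case of the theorems of Baker and Yu on linear forms in logarithms (see \cite[Section 3.2]{EG}). Given $c,q\in K^\times$ and a place $\nu$, there is a constant $C$ such that $|1-cq^k|_\nu\geq(k+2)^{-C}$ for all $k\geq0$ with $cq^k\neq1$. If $c,q\in\OS$, it follows from \eqref{eq:L} that, for these $k$,
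\begin{equation}\label{eq:size}
L(1-cq^k)=k\,h(q)+O(\log(k+2))\,.
\end{equation}
It also follows that $\ord_\fp((c;q)_n)=O(n\log n)$ for $c\notin q^{\Z_{\leq0}}$ and any fixed prime $\fp$ with $\ord_\fp(q)\geq0$. Since $L$ is invariant under field extension, \emph{we may enlarge $K$ and $S$ when proving Theorems \ref{thm:gcd} and \ref{thm:den}}. From now on, $q$ is an $S$-unit.

A \emph{prime power} is an ideal $\fm=\fp^i$, where $\fp$ is a non-zero prime ideal of $\OS$ and $i\geq1$. Its \emph{weight} is $\Lambda(\fm):=L(\fp)$, and $o(\fm)$ denotes the order of $q$ modulo $\fm$. For an $S$-unit $y\neq1$, Inequality \eqref{eq:L} gives
\begin{equation}\label{eq:liouville}
\sum_{\fm\mid1-y}\Lambda(\fm)=L(1-y)\leq h(y)+\log2\,.
\end{equation}
The next lemma is a classical counting argument (see \cite{Ma,GM}).

\begin{lem}\label{lem:order}
Let $a$ and $q$ be multiplicatively independent $S$-units. For $Y\geq1$, let $\cM_a(Y)$ be the set of prime powers $\fm$ such that $o(\fm)\leq Y$ and $a$ is a power of $q$ modulo $\fm$. Then
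$$
\sum_{\fm\in\cM_a(Y)}\Lambda(\fm)\ll Y^{3/2}\qquad\text{and}\qquad\sum_{\fm\in\cM_a(Y)}\frac{\Lambda(\fm)}{o(\fm)}\ll Y^{1/2}\,.
$$
\end{lem}

\begin{proof}
There are more than $Y$ numbers $a^iq^j$ with $0\leq i,j\leq\sqrt Y$, so two of them agree modulo $\fm\in\cM_a(Y)$. Hence $\fm$ divides $1-a^iq^j$ for some $(i,j)\neq(0,0)$ with $|i|,|j|\leq\sqrt Y$. Summing \eqref{eq:liouville} over these $O(Y)$ pairs gives the first bound. The second follows by splitting $o(\fm)$ into dyadic ranges.
\end{proof}

\subsection{Prime powers dividing two sequences}

The following estimate is the heart of the paper.

\begin{prop}\label{prop:key}
Let $a$, $b$, and $q$ be multiplicatively independent $S$-units, and let $X\geq4$. The prime powers that divide both $1-aq^k$ and $1-bq^l$, for some integers $0\leq k,l\leq X$, have total weight $O(X^2/\log X)$.
\end{prop}

The idea is that a rational approximation of $k/l$ yields a short relation between $a$, $b$, and $q$ modulo $\fm$, and that one relation serves many pairs $(k,l)$. Dirichlet's theorem only leads to the trivial bound $O(X^2)$. We gain by waiting for a large partial quotient of $k/l$.

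\begin{lem}\label{lem:cover}
For every $Y\geq2$, there is a finite family $\mathcal F$ of triples $(u,t,\varepsilon)$, where $u,t$ are integers with $0\leq u\leq t$ and $1\leq t\leq Y$, and where $\varepsilon\geq1/Y$, such that:
\begin{itemize}
\item[(a)] every $\theta\in[0,1]$ satisfies $|t\theta-u|\leq\varepsilon$ for some $(u,t,\varepsilon)\in\mathcal F$;
\item[(b)] $\sum_{\mathcal F}\varepsilon^2\ll1/\log Y$.
\end{itemize}
\end{lem}

\begin{proof}
For a word $\mathbf g=(g_1,\dots,g_i)$ of positive integers, write $[0;g_1,\dots,g_i]=u/t$ in lowest terms, and let $t'$ be the denominator of the previous convergent. For the empty word, $(u,t,t')=(0,1,0)$. Let $I_{\mathbf g}$ be the set of irrationals in $[0,1]$ whose continued fraction begins with $\mathbf g$. For an integer $M\geq1$, the part of $I_{\mathbf g}$ where $g_{i+1}\geq M$ has measure $1/(t(Mt+t'))$. In particular, $I_{\mathbf g}$ has measure at least $1/(2t^2)$, and this part makes up a proportion at least $1/M$ of $I_{\mathbf g}$.

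Set $J:=\lceil(\log Y)/10\rceil$ and $M_i:=J-\lfloor i/2\rfloor$ for $0\leq i\leq2J-2$. Call a word of length $i\leq2J-2$ \emph{admissible} if $g_{j+1}<M_j$ for $0\leq j<i$. For each admissible word with $t\leq Y$, we put in $\mathcal F$ the triple
$$
(u,t,\varepsilon)\,,\qquad\text{where}\quad\varepsilon:=\max\left(\frac1{M_i\,t},\frac1Y\right).
$$

Let $\theta=[0;g_1,g_2,\dots]$ be irrational. Take its longest admissible prefix with $t\leq Y$, and let $i$ be the length of this prefix. The next denominator is $t''=g_{i+1}t+t'$, and $|t\theta-u|<1/t''$. By maximality, and because $M_{2J-2}=1$, we have $g_{i+1}\geq M_i$ or $t''>Y$. In both cases, $|t\theta-u|\leq\varepsilon$. As $\mathcal F$ is finite, (a) follows by density.

The sets $I_{\mathbf g}$ attached to admissible words of length $i$ are disjoint, and their total measure is at most
$$
\prod_{j<i}\left(1-\frac1{M_j}\right)\leq\prod_{m<\lfloor i/2\rfloor}\left(\frac{J-m-1}{J-m}\right)^2=\frac{M_i^2}{J^2}\,.
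$$
The sum of $(M_it)^{-2}$ over these words is therefore at most $2/J^2$. On the other hand, $t\geq g_1\cdots g_i$, so the number of words of length $i$ with $t\leq Y$ is at most
$$
\sum_{g_1,\dots,g_i\geq1}\left(\frac{Y}{g_1\cdots g_i}\right)^{3/2}\leq3^i\,Y^{3/2}\,.
$$
Summing over $i\leq2J-2$, we find that
$$
\sum_{\mathcal F}\varepsilon^2\leq\frac4J+\frac{9^J}{Y^{1/2}}\leq\frac{40}{\log Y}+\frac9{Y^{1/4}}\,,
$$
which proves (b).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key}]
By symmetry, we only consider pairs with $k\leq l$. Write $k=\theta l$ with $\theta\in[0,1]$. Apply Lemma \ref{lem:cover} with $Y=\sqrt X$, and take $(u,t,\varepsilon)\in\mathcal F$ with $|t\theta-u|\leq\varepsilon$. The integer $j:=tk-ul$ satisfies $|j|\leq\varepsilon X$. If $\fm$ divides $1-aq^k$ and $1-bq^l$, then
$$
a^tb^{-u}q^j=(aq^k)^t(bq^l)^{-u}\equiv1\pmod\fm\,.
$$
By multiplicative independence, $a^tb^{-u}q^j\neq1$. The height of this number is $O(\varepsilon X)$, because $u\leq t\leq\sqrt X\leq\varepsilon X$. By \eqref{eq:liouville}, the total weight is at most
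$$
\sum_{(u,t,\varepsilon)\in\mathcal F}\ \sum_{|j|\leq\varepsilon X}\big(h(a^tb^{-u}q^j)+\log2\big)\ll X^2\sum_{\mathcal F}\varepsilon^2\ll\frac{X^2}{\log X}\,,
$$
as claimed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gcd}]
We may assume that $a$ and $b$ are $S$-units. Write $(a;q)_n\OS=\mathfrak l_a\mathfrak r_a$, where $\mathfrak l_a$ is the least common multiple of the $1-aq^k$, $0\leq k<n$. A prime power $\fm$ divides at most $1+n/o(\fm)$ of these numbers, and it belongs to $\cM_a(n)$ if it divides two of them. By Lemma \ref{lem:order}, $L(\mathfrak r_a)\ll n^{3/2}$. The same holds for $b$. Finally, $\gcd((a;q)_n,(b;q)_n)$ divides $\gcd(\mathfrak l_a,\mathfrak l_b)\,\mathfrak r_a\mathfrak r_b$, and $L(\gcd(\mathfrak l_a,\mathfrak l_b))\ll n^2/\log n$ by Proposition \ref{prop:key}.
\end{proof}

\section{Denominators of basic hypergeometric sequences}\label{sec:den}

In Sections \ref{sec:coprime} and \ref{sec:asymp}, $q$ and the parameters are algebraic. We enlarge $K$ so that it contains $U_d$, $z$, $\cT$, and the parameters. For each pair $\gamma,\gamma'\in\cT_1$ that satisfies a relation
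\begin{equation}\label{eq:opposite}
\gamma^i\gamma'^{\,i'}=q^j\qquad\text{with } i,i'\geq1\text{ and }j\in\Z\,,
\end{equation}
we fix one such relation, and we increase $B$ so that $B\geq|j|$. We then enlarge $S$ so that $z$, $2d$, the discriminant of $K$, and the elements of $\cT\cup\mathcal U$ are $S$-units. By Lemma \ref{lem:fact}, each $\Phi(x)$ lies in $\OS$ and divides $1-x$.

\subsection{The elementary factors are almost coprime}\label{sec:coprime}

For $X\geq4$, set $\cP(X):=\{x\in\cP^*:s(x)\leq X\}$. For $x\in\cP(X)$, set $W_x:=X/s(x)$ if $x\in\cP_0$, and $W_x:=1$ if $x\in\cP_1$.

\begin{prop}\label{prop:coprime}
Consider a non-empty finite family of products $y_t=\prod_{x\in\cP(X)}\Phi(x)^{e_{x,t}}$, with integer exponents satisfying $|e_{x,t}|\leq MW_x$. Let $\fd$ be their common denominator, and set $D_x:=\max(0,\max_t(-e_{x,t}))$. Then
$$
L(\fd)=\sum_{x\in\cP(X)}D_x\,L(\Phi(x))+O\left(\frac{MX^2}{\log X}\right).
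$$
\end{prop}

We call a pair $(x,\fm)$ a \emph{collision} if $x\in\cP(X)$ and the prime power $\fm$ divides both $\Phi(x)$ and $\Phi(x')$ for some $x'\in\cP(X)\setminus\{x\}$.

\begin{lem}\label{lem:collision}
The sum of $W_x\Lambda(\fm)$ over all collisions $(x,\fm)$ is $O(X^2/\log X)$.
\end{lem}

\begin{proof}
Let $(x,\fm)$ be a collision with $x=\gamma q^N\in\cP_1$, and let $x'=\gamma'q^{N'}$ be as in the definition, with $\gamma,\gamma'\in\cT$. Then $x\equiv x'\equiv1\pmod\fm$. We claim that $o(\fm)\ll X$ unless $\gamma$, $\gamma'$, and $q$ are multiplicatively independent. Indeed, if they are dependent, one of three cases occurs.
\begin{itemize}
\item We have $x'\in\cP_0$. Then $x'^{\,d}=q^{\deg x'}$ with $1\leq\deg x'\leq dX$.
\item We have $x'\in\cP_1$ and a relation \eqref{eq:opposite} holds. Then $x^ix'^{\,i'}=q^{j+iN+i'N'}$. The exponent is $O(X)$, and it is positive because $N,N'>2B$.
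\item We have $x'\in\cP_1$, and $\gamma,\gamma'$ are commensurable. Then $\bar\gamma^d=\bar\gamma'^{\,d}$, so $(x/x')^d=q^m$ with $m=O(X)$. If $m$ were zero, then $x/x'$ would lie in $U_d\setminus\{1\}$ and $\fm$ would divide $d$, which is excluded.
\end{itemize}
This proves the claim. Let $C\geq1$ be an admissible implied constant, and set $\cM:=\bigcup_{\gamma\in\cT_1}\cM_\gamma(CX)$.

A prime power $\fm$ takes part in $O(1+X/o(\fm))$ collisions with $x\in\cP_1$. By Lemma \ref{lem:order}, those with $\fm\in\cM$ contribute $O(X^{3/2})$. For the others, we have $o(\fm)>CX$, so the claim and Proposition \ref{prop:key} show that they contribute $O(X^2/\log X)$.

We turn to $\cP_0$. Let $\fp$ be a prime of $\OS$ above $p$. Then $p$ is odd, unramified in $K$, and prime to $d$. By Lemma \ref{lem:kernel}, the kernel of $\Gamma_0\to(\OS/\fp)^\times$ has a generator $x_0\in\cP_0$. For all $m\geq1$, we have $\ord_\fp(1-x_0^m)=\ord_\fp(1-x_0)+\ord_p(m)$. If $x\in\cP_0$ and $\fp\mid\Phi(x)$, then $x=x_0^m$ with $m$ coprime to $d$. In \eqref{eq:Phi}, we then have $x^{1/f}\equiv1\pmod\fp$ if and only if $f\mid m$. For $m>1$, it follows that
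$$
\ord_\fp\Phi(x)=\sum_{f\mid m}\mu(f)\ord_p(m/f)=\begin{cases}1&\text{if $m$ is a power of $p$}\,,\\0&\text{otherwise}.\end{cases}
$$
Hence $\fp$ divides $O(\log X)$ of the numbers $\Phi(x)$ with $x\in\cP_0\cap\cP(X)$. Moreover, if $\fp^i$ divides two of them, then $i=1$ and $p\leq dX$.

In a collision $(x,\fm)$ with $x\in\cP_0$, the ideal $\fm$ is therefore either a prime above some $p\leq dX$ or, by the first case above, an element of $\cM$. The sum of $\Lambda(\fm)$ over these collisions is thus $O(X^{3/2}\log X)$. Those with $s(x)>X^{3/4}$ have $W_x<X^{1/4}$, and they contribute $O(X^{7/4}\log X)$ to the sum in the lemma. There remain $O(X^{3/4})$ elements $x$, and each contributes at most $W_xL(1-x)\ll X$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:coprime}]
We may assume that $\cP(X)$ is not empty. For each prime $\fp$, choose $x_\fp\in\cP(X)$ that maximizes $\ord_\fp\Phi(x)$, and set $R_\fp:=\sum_{x\neq x_\fp}W_x\ord_\fp\Phi(x)$. If $x\neq x_\fp$ and $\fp^i\mid\Phi(x)$, then $(x,\fp^i)$ is a collision. Hence $\sum_\fp R_\fp L(\fp)\ll X^2/\log X$ by Lemma \ref{lem:collision}.

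We have $\ord_\fp\fd=\max(0,\max_t(-\ord_\fp y_t))\leq\sum_xD_x\ord_\fp\Phi(x)$. We also have
$$
\ord_\fp\fd\geq D_{x_\fp}\ord_\fp\Phi(x_\fp)-MR_\fp\geq\sum_xD_x\ord_\fp\Phi(x)-2MR_\fp\,.
$$
Here the first inequality is trivial if $D_{x_\fp}=0$, and otherwise follows by taking $t$ with $e_{x_\fp,t}=-D_{x_\fp}$. It remains to multiply by $L(\fp)$ and to sum over $\fp$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:den}}\label{sec:asymp}

We first compute the size of the elementary factors.

\begin{lem}\label{lem:average}
For $\gamma\in\cT$ and $X\geq0$, we have
$$
\Sigma_\gamma(X):=\sum_{x\in\cP^*\cap\gamma q^\Z,\ s(x)\leq X}L(\Phi(x))=\frac{\rho_\gamma}2\,h(q)X^2+O\big(X\log^2(X+2)\big)\,.
$$
Moreover, $L(\Phi(x))\gg s(x)/\log\log s(x)$ when $s(x)$ is large enough.
\end{lem}

\begin{proof}
We may assume that $X\geq1$. Recall that $h(q)>0$, by Kronecker's theorem. For $\gamma\in\cT_1$, both statements follow from \eqref{eq:size}.

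Let $x\in\cP_0$ have degree $e$, and let $\tau$ be the divisor function. Applying \eqref{eq:size} with base $z$ to the factors in \eqref{eq:Phi}, we get
$$
L(\Phi(x))=h(q)\sum_{f\mid e,\ \gcd(f,d)=1}\mu(f)\frac e{df}+O\big(\tau(e)\log(e+2)\big)\,.
$$
The sum is at least $\varphi(e)/d$, where $\varphi$ is Euler's function, which gives the lower bound. As $x$ runs through $\gamma q^\Z$, its degree runs through a residue class modulo $d$. For $f\leq dX$ coprime to $d$, the sum of $e/(df)$ over the positive multiples $e\leq dX$ of $f$ in this class is $X^2/(2f^2)+O(X/f)$. We conclude by using $\sum_{\gcd(f,d)=1}\mu(f)f^{-2}=\rho_\gamma$ and $\sum_{e\leq dX}\tau(e)\ll X\log(X+2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:den}]
By Proposition \ref{prop:fact}, the numbers $Q(0),\dots,Q(n)$ are, up to $S$-units, products as in Proposition \ref{prop:coprime}, with $X=n+B$, $M=v+w$, and $e_{x,t}=\Delta_x(t)$. For $x\in\cP^*\cap\gamma q^\Z$ and $j\geq1$, Lemma \ref{lem:jumps} gives
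$$
\lambda_j(\gamma)s(x)\leq n-B-1\ \Longrightarrow\ D_x\geq j\ \Longrightarrow\ \lambda_j(\gamma)s(x)\leq n+B\,.
$$
Hence $\sum_xD_xL(\Phi(x))$ lies between the values of
$$
\sum_{\gamma\in\cT}\sum_{j\geq1}\Sigma_\gamma\big(n'/\lambda_j(\gamma)\big)
$$
at $n'=n-B-1$ and at $n'=n+B$. Since $\lambda_j(\gamma)\geq j/w$, only the indices $j\leq wn'$ contribute. By Lemma \ref{lem:average}, both values are $\kappa h(q)n^2+O(n\log^3n)$. The theorem now follows from Proposition \ref{prop:coprime}.
\end{proof}

\subsection{Specialization and proof of Theorem \ref{thm:main}}\label{sec:spec}

We use a specialization theorem of Rumely \cite{Ru}, in the same way as Corvaja and Zannier \cite{CZ02} do for quotients of linear recurrences. It states that, if $A_1\subset\C$ is a finitely generated ring and $\Gamma'$ is a finitely generated torsion-free subgroup of $A_1^\times$, then some ring homomorphism $\psi:A_1\to\overline\Q$ is injective on $\Gamma'$.

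\begin{proof}[Proof of Theorem \ref{thm:main}]
We saw in Section \ref{sec:suff} that (iii) implies (i). Also (i) implies (ii), since $Q(n)\in A[1/C]$.

Assume (ii). Let $\Gamma$ be the group generated by $\Gamma_0$, $\cT$, and the parameters. Let $A_1$ be a finitely generated ring containing $\Gamma$ and all the $Q(n)$. Choose $\psi:A_1\to\overline\Q$ injective on a torsion-free subgroup of finite index in $\Gamma$. As $\psi$ preserves the order of every root of unity, it is injective on $\Gamma$.

Thus $\psi(q)$ is not a root of unity, the $\psi(a_i)$ and $\psi(b_j)$ are admissible parameters for the base $\psi(q)$, and the associated sequence is $\psi(Q(n))$. The multiplicative relations in $\Gamma$ are unchanged, and the cardinality of a test set only depends on $d$ and on the number of classes. Hence $\psi(\cT)$ is a test set for the new data, with the same functions $\Xi$. The ring $\psi(A_1)$ is contained in a ring of $S$-integers, for which $L(\fd_n)=0$ for all $n$. Since $h(\psi(q))>0$, Theorem \ref{thm:den} gives $\kappa=0$. By Remark \ref{rem:kappa}, this is (iii).

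In the last assertion, the conditions are clearly sufficient. Conversely, assume that $C^nq^{\sigma\binom n2}Q(n)\in A$ for all $n$. Then $Q(n)\in A[1/(qC)]$, so (iii) holds. Suppose that $q\notin A^\times$. As $A$ is a Noetherian domain, its fraction field has a discrete valuation $\ord$ that is non-negative on $A$ and positive at $q$. The polynomials $\prod_i(1-a_iy)$ and $\prod_j(1-b_jy)$ have constant term $1$, so their values at $q^k$ have valuation $0$ for large $k$. Hence $\ord Q(n)$ is bounded. We get $\sigma\binom n2\ord(q)+O(n)\geq0$, and so $\sigma\geq0$.
\end{proof}

\section{A criterion in several variables}\label{sec:multi}

Landau's criterion applies to factorials of linear forms in several variables, and our method has the same scope. Let $\mathbf e_1,\dots,\mathbf e_v,\mathbf f_1,\dots,\mathbf f_w\in\N^m$. For $\mathbf n\in\N^m$ and $x\in\cP$, set $|\mathbf n|:=n_1+\dots+n_m$,
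$$
Q(\mathbf n):=\frac{\prod_i(a_i;q)_{\mathbf e_i\cdot\mathbf n}}{\prod_j(b_j;q)_{\mathbf f_j\cdot\mathbf n}}\,,\qquad\text{and}\qquad\Delta_x(\mathbf n):=\sum_i\delta_x(a_i,\mathbf e_i\cdot\mathbf n)-\sum_j\delta_x(b_j,\mathbf f_j\cdot\mathbf n)\,.
$$
We call $x$ \emph{bad} if $\Delta_x$ takes a negative value on $\N^m$.

\begin{thm}\label{thm:multi}
Let $A$ be as in Theorem \ref{thm:main}. The following are equivalent.
\begin{itemize}
\item[(i)] There is a non-zero $C\in A$ such that $C^{|\mathbf n|}Q(\mathbf n)\in A$ for all $\mathbf n\in\N^m$.
\item[(ii)] The numbers $Q(\mathbf n)$ lie in a finitely generated ring.
\item[(iii)] Only finitely many $x\in\cP$ are bad.
\end{itemize}
Given the multiplicative relations between $q$, the parameters, and the elements of $\cT$, one can decide whether \textup{(iii)} holds.
\end{thm}

Let $H\geq1$ be an integer bounding all the $|\mathbf e_i|$ and $|\mathbf f_j|$.

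\begin{lem}\label{lem:periodic}
If $x\in\cP^*$ is bad, then $\Delta_x(\mathbf n)<0$ for some $\mathbf n\in[0,2ds(x)]^m$. For each $\gamma\in\cT$, the set of integers $N$ such that $\gamma q^N$ is a bad element of $\cP^*$ is ultimately periodic, and it can be computed.
\end{lem}

\begin{proof}
If $x\in\cP_1$, then $cq^k=x^l$ implies $k\leq ds(x)+B<2ds(x)$. Truncating the coordinates of $\mathbf n$ at $2ds(x)$ therefore does not change $\Delta_x(\mathbf n)$.

Let $x\in\cP_0$ and $e:=ds(x)$. The solutions of $cq^k=x^l$ with $l\geq1$, if there are any, are the pairs $(k_0+te,l_0+td)$ with $t\geq0$, where $1\leq l_0\leq d$. We have $0<k_0<e$. This follows from \eqref{eq:B}, except for the upper bound when $l_0=d$, which holds because then $q^{e-k_0}=c\notin q^{\Z_{\leq0}}$. Thus $\delta_x(c,n+e)=\delta_x(c,n)+\delta_x(c,e)$, and $\Delta_x(\mathbf n+e\mathbf u)=\Delta_x(\mathbf n)+\Delta_x(e\mathbf u)$ for $\mathbf u\in\N^m$. So $\Delta_x$ is non-negative as soon as it is non-negative on $[0,e]^m$.

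Now let $x=\gamma q^N\in\cP^*$ and $\mathbf n\in[0,2ds(x)]^m$. By \eqref{eq:B}, only exponents $l\leq2dH$ contribute to $\Delta_x(\mathbf n)$. Hence $\delta_x(a_i,\mathbf e_i\cdot\mathbf n)$ counts the inequalities $lN-r<\mathbf e_i\cdot\mathbf n$ that hold, where $(l,r)$ runs through the finitely many pairs with $a_i=\gamma^lq^r$ and $1\leq l\leq2dH$. The same applies to the $b_j$. Since $ds(x)$ is an affine function of $N$ with integer coefficients, badness is expressed by an explicit formula of Presburger arithmetic in $N$. A subset of $\Z$ that is bounded below and defined by such a formula is, effectively, ultimately periodic \cite{GS}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:multi}]
Only finitely many $x\notin\cP^*$ have $\Delta_x\neq0$, so decidability follows from Lemma \ref{lem:periodic}. If (iii) holds, we increase $B$ until $\cP^*$ has no bad element, and the argument of Section \ref{sec:suff} gives (i). Clearly (i) implies (ii).

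Assume (ii). The specialization of Section \ref{sec:spec} preserves the functions $\delta_x$, so we may assume that we are in the setting of Section \ref{sec:coprime} and that all $Q(\mathbf n)$ lie in $\OS$. For large $Y$, apply Proposition \ref{prop:coprime} to the $Q(\mathbf n)$ with $\mathbf n\in[0,2dY]^m$, taking $X=2dHY+B$. By Lemma \ref{lem:periodic}, we have $D_x\geq1$ for every bad $x\in\cP(Y)$. The sum of $L(\Phi(x))$ over these $x$ is therefore $O(Y^2/\log Y)$. If infinitely many $x$ were bad, Lemmas \ref{lem:periodic} and \ref{lem:average} would show that this sum is $\gg Y^2/\log\log Y$, a contradiction.
\end{proof}

\section{Examples and applications}\label{sec:ex}

In this section, \emph{integral} means that the equivalent conditions of Theorem \ref{thm:main} hold.

\subsection{Ratios of symbols $(q^r;q^s)_n$}\label{sec:compare}

For $s\geq1$, we have
\begin{equation}\label{eq:split}
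(a;q^s)_n=\prod_{c^s=a}(c;q)_n\,.
\end{equation}
A symbol $(q^r;q^s)_n$ with $s<0$ equals $(-q^r)^nq^{s\binom n2}(q^{-r};q^{-s})_n$. Hence \eqref{eq:Qrt} falls under Theorem \ref{thm:main}, with $\sigma\geq0$, cyclotomic parameters, and $d=\lcm_{i,j}(s_i,u_j)$.

Let $\gamma\in\cT_0$ and write $\gamma^d=q^b$. Every class $b$ modulo $d$ occurs in this way. For a positive divisor $s$ of $d$, the number $\gamma^lq^k$ is an $s$th root of $q^r$ if and only if $l=id/s$ for an integer $i$ with $bi+ks=r$. So the symbol $(q^r;q^s)_n$ produces one step at $l/d=i/s$ for each solution $i\in\{1,\dots,s\}$ of $bi\equiv r\pmod s$. Steps with the same $l$ are ordered by decreasing $r/s$. These are the jumps of the function $\Xi_{\mathbf r,\mathbf t}(b,\cdot)$ of \cite{ABDJ}, in the same order. We thus recover Theorem A, and we see that it remains true for every $q\neq0$ that is not a root of unity.

\subsection{Non-cyclotomic parameters}

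Each walk only meets the cyclotomic parameters, or those of a single commensurability class. So $Q$ is integral if and only if each of the corresponding partial products is integral. For example, for
$$
Q(n)=\frac{\big((2;2)_n(5;2)_n(7;2)_n\big)^M}{(3;2)_n}\,,
$$
we can take $d=1$ and $\cT=\{1,3,5,7\}$, and we find $\kappa=1/2$. However large $M$ is, the common denominator of $Q(0),\dots,Q(n)$ is $2^{n^2/2+o(n^2)}$.

Within one class, the criterion contains the notion of a covering system of congruences. Let $a$ be non-cyclotomic, let $r_i\in\Z$ and $s_i\geq2$, and consider
$$
Q(n)=\frac{\prod_i(aq^{r_i};q^{s_i})_n}{(a;q)_n}\,.
$$
Using \eqref{eq:split}, we take $\eta_{\mathcal C}=\bar a$ and $d=\lcm_i(s_i)$. If $\gamma^d=aq^j$, the walk steps up at $l=d/s_i<d$ for each $i$ with $j\equiv r_i\pmod{s_i}$, and it steps down once, at $l=d$. Hence $Q$ is integral if and only if the classes $r_i\bmod s_i$ cover $\Z$.

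\subsection{Least common multiples}

The logarithm of the least common multiple of the first $n$ terms of a binary recurrence has been estimated by Matiyasevich and Guy \cite{MG}, B\'ezivin \cite{Be}, and others. Sanna \cite{Sa} treats the shifted Fibonacci numbers $F_n\pm1$ and gives further references. Theorem \ref{thm:den} yields a formula for the recurrences $P(q^n)$, whatever their order.

\begin{cor}\label{cor:lcm}
Let $q$ be an integer with $|q|\geq2$. Let $P\in\Z[y]$ be non-constant, with $P(0)\neq0$ and $P(q^k)\neq0$ for all $k\geq0$. Then
$$
\log\lcm\big(P(1),P(q),\dots,P(q^n)\big)=\kappa\,n^2\log|q|+O\left(\frac{n^2}{\log n}\right)
$$
for an explicit positive constant $\kappa\in\Q+\Q\pi^{-2}$.
\end{cor}

\begin{proof}
Write $P(y)=P(0)\prod_i(1-a_iy)$ and set $b_i:=qa_i$. Then $Q(n)=P(1)/P(q^n)$, so the least common multiple generates the ideal $P(1)\fd_n$ of $\Z$. The sums defining $\Xi$ telescope, and $\Xi(\gamma,l,r)=-\#\{i:a_i=\gamma^lq^{r-1}\}$. Thus $\lambda_j(\gamma)$ is the least $l\geq1$ such that $\gamma^lq^\Z$ contains the inverse of a root of $P$ of multiplicity at least $j$. This is infinite for $j>\deg P$, and $\lambda_1(\gamma)$ is finite for at least one $\gamma$. Since $\rho_\gamma\in\{1\}\cup\Q\pi^{-2}$, the result follows from Theorem \ref{thm:den}.
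\end{proof}

For $P=1-qy$, we find the classical constant $\kappa=3/\pi^2$. Now take $q=2$. For $P=(1-3y)(1-5y)$, we get $\kappa=1$. For $P=(1-3y)(1-9y)$, we can take $d=2$ and $\cT_1=\{\pm3,\pm3\sqrt2\}$. Then $\lambda_1(3)=1$, while $\lambda_1(\gamma)=2$ for the three other points of $\cT_1$, so that $\kappa=7/8$.

\begin{thebibliography}{99}

\bibitem{ABDJ} B. Adamczewski, J. P. Bell, \'E. Delaygue, and F. Jouhet, \emph{Cyclotomic valuation of $q$-Pochhammer symbols and $q$-integrality of basic hypergeometric series}, Acta Arith. (2024); arXiv:2209.11075.

\bibitem{Be} J.-P. B\'ezivin, \emph{Plus petit commun multiple des termes cons\'ecutifs d'une suite r\'ecurrente lin\'eaire}, Collect. Math. \textbf{40} (1989), 1--11.

\bibitem{BCZ} Y. Bugeaud, P. Corvaja, and U. Zannier, \emph{An upper bound for the G.C.D. of $a^n-1$ and $b^n-1$}, Math. Z. \textbf{243} (2003), 79--84.

\bibitem{Ch} G. Christol, \emph{Fonctions hyperg\'eom\'etriques born\'ees}, Groupe de travail d'analyse ultram\'etrique \textbf{14} (1986--1987), exp. no.~8.

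\bibitem{CZ02} P. Corvaja and U. Zannier, \emph{Finiteness of integral values for the ratio of two linear recurrences}, Invent. Math. \textbf{149} (2002), 431--451.

\bibitem{CZ05} P. Corvaja and U. Zannier, \emph{A lower bound for the height of a rational function at $S$-unit points}, Monatsh. Math. \textbf{144} (2005), 203--224.

\bibitem{EG} J.-H. Evertse and K. Gy\H{o}ry, \emph{Unit equations in Diophantine number theory}, Cambridge University Press, 2015.

\bibitem{GS} S. Ginsburg and E. H. Spanier, \emph{Semigroups, Presburger formulas, and languages}, Pacific J. Math. \textbf{16} (1966), 285--296.

\bibitem{GM} R. Gupta and M. R. Murty, \emph{A remark on Artin's conjecture}, Invent. Math. \textbf{78} (1984), 127--130.

\bibitem{HW} S. Hong and C. Wang, \emph{Criterion for the integrality of hypergeometric series with parameters from quadratic fields}, arXiv:1609.09319.

\bibitem{La} E. Landau, \emph{Sur les conditions de divisibilit\'e d'un produit de factorielles par un autre}, Nouv. Ann. Math. (3) \textbf{19} (1900), 344--362.

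\bibitem{MG} Y. V. Matiyasevich and R. K. Guy, \emph{A new formula for $\pi$}, Amer. Math. Monthly \textbf{93} (1986), 631--635.

\bibitem{Ma} C. R. Matthews, \emph{Counting points modulo $p$ for some finitely generated subgroups of algebraic groups}, Bull. London Math. Soc. \textbf{14} (1982), 149--154.

\bibitem{Ru} R. Rumely, \emph{Notes on van der Poorten's proof of the Hadamard quotient theorem, I, II}, S\'eminaire de Th\'eorie des Nombres, Paris 1986--87, Progr. Math. \textbf{75}, Birkh\"auser, 1988, 349--409.

\bibitem{Sa} C. Sanna, \emph{On the l.c.m. of shifted Fibonacci numbers}, arXiv:2007.13330.

\end{thebibliography}

\end{document}
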